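\documentclass{scrartcl}
\usepackage[margin=2cm,bottom=1cm,includefoot]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}

\begin{document}
\title{A Random Copolymer Spends Limited Time Below the Interface, Even at Criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the path behavior of the random copolymer near a selective interface in the entire delocalized phase, including the critical curve. The last zero of the polymer and its occupation time below the interface converge in total variation, in probability with respect to the environment, and we identify their limits. The convergence is almost sure if and only if the parameters lie strictly beyond the annealed critical curve. For the simple random walk, the scaling limit is the Brownian meander. With a pinned endpoint, it is almost surely the Brownian excursion. The results on the zero set also hold for the disordered pinning model, including its critical point, whenever disorder shifts this point.
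\end{abstract}

\section{Introduction}
A random walk that pays a fixed penalty for each step below~$0$ leaves the axis for good: its last zero stays bounded as the length~$N$ of the walk grows, and on the diffusive scale it becomes a Brownian meander. The copolymer model of \cite{GHLO89} replaces the fixed penalty by random ones of both signs. If the $n$-th step lies below~$0$, it receives the weight $\e^{\beta\omega_n-h}$, where the $\omega_n$ are i.i.d. There is a critical value~$h_c$ such that the free energy vanishes exactly for $h\ge h_c$ (see \cite{BH97}), and this range is called the delocalized phase.

Whether the picture for a fixed penalty persists throughout this phase is a long-standing question; see \cite{GT05}, Chapter~8 of \cite{Gia07}, the survey \cite{CGT12} and the simulations in \cite{CGG06}. The obstacle is that $h_c$ is strictly smaller than the annealed critical value~$h_a$. Between the two, rare stretches of the environment attract the walk so strongly that the expected partition function grows exponentially.

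We answer the question for all $h\ge h_c$. Let $Z_n$ be the partition function of the polymer pinned at time~$n$. Theorem~\ref{thm1} states that $\ZZ=\sum_n Z_n$ is finite, even for $h=h_c$. By Theorem~\ref{thm2}, a long polymer then looks as follows. It chooses its last zero $g=n$ with probability $Z_n/\ZZ$, behaves like a pinned polymer up to that time, and stays positive afterwards. This holds in probability with respect to~$\omega$. It holds almost surely if and only if $h>h_a$. Theorems~\ref{thm3} and~\ref{thm4} show that it can fail in only one way: for exceptional lengths, the polymer returns to the interface shortly before its end, and the meander is replaced by an excursion.

For the copolymer, the following was known. Giacomin and Toninelli \cite{GT05} bounded the occupation time below~$0$ by $O(1)$ for $h>h_a$ and by $O(\log N)$ for $h>h_c$, after averaging over the environment. They also pointed to rare stretches as an obstruction to almost sure statements. Bolthausen, den Hollander and Opoku \cite{BHO15} obtained an almost sure bound $O(\log N)$ on the number of zeros for $h>h_c$.

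The closest results concern the related pinning model. Strictly inside its delocalized phase, Mourrat \cite{Mou12} proved $\ZZ<\infty$, and Alexander and Zygouras \cite{AZ14} deduced that the last zero is tight in probability. The latter paper also shows that almost sure tightness can fail for unbounded charges and large~$\beta$. These arguments use the gap between $h$ and~$h_c$. At the critical point itself, we are aware only of polynomial bounds on the number of zeros (see \cite{Lac10}). Theorem~\ref{thm5} extends the results of \cite{Mou12,AZ14} on $\ZZ$ and on the last zero to the critical point, provided that disorder shifts it, and locates the exact threshold for almost sure convergence.

Our strategy is the one that Aurzada and Schickentanz \cite{AS22} use for a Brownian motion conditioned to spend limited time below a barrier. One decomposes the path at its last zero, upgrades pointwise asymptotics for the law of this time to convergence in total variation by Scheff\'e's lemma, and then inserts a bridge and a meander. This works once the limiting weights are known to be normalizable and no mass escapes. In \cite{AS22}, both facts come from explicit integrals. Here they come from an inequality bounding $\sum_n Z_n$ by $\sup_n Z_n$ (Lemma~\ref{SumMax}) and from cutting the polymer at a well-chosen time (Proposition~\ref{Cut}). We also use the rare stretch strategy of \cite{BG04} and the fractional moment criterion of \cite{DGLT09}. Theorem~\ref{thm1} is a counterpart of the result of Junk and Lacoin \cite{JL24} that the directed polymer is in the weak disorder phase at its critical point.

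Section~\ref{Sec2} contains the definitions and the statements. We prove the finiteness of~$\ZZ$ in Section~\ref{Sec3} and exclude zeros far from both ends in Section~\ref{Sec4}. The last zero is treated in Section~\ref{Sec5} and the scaling limit in Section~\ref{Sec6}. Section~\ref{Sec7} deals with the limiting occupation time and with the pinning model.

\section{Main Results}
\label{Sec2}
Fix $\alpha>0$ and put $\theta:=\frac1{1+\alpha}$. Under $\bP$, let $\tau=\{0=\tau_0<\tau_1<\dots\}$ be a renewal process such that
$$K(n):=\bP(\tau_1=n)>0,\quad n\in\N,\qquad\text{and}\qquad K(n)\sim c_Kn^{-1-\alpha},\quad n\to\infty,$$
for some $c_K>0$. We write $\bar K(n):=\bP(\tau_1>n)$. The points of $\tau$ are called zeros and the intervals $(\tau_{j-1},\tau_j]$ excursions. The excursions carry independent fair signs. We set $\Delta_n:=1$ if $n$ belongs to a negative excursion and $\Delta_n:=0$ otherwise.

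The main example is a simple random walk~$S$, with $\tau=\{n:S_{2n}=0\}$, $\Delta_n=\1_{\{S_{2n-1}<0\}}$ and $\alpha=\frac12$. Here the steps $2n-1$ and $2n$ always lie on the same side and are merged into one monomer.

Under $\p$, let $(\omega_n)_{n\in\mathbb Z}$ be i.i.d.\ with mean~$0$, variance~$1$ and $\E\e^{t\omega_1}<\infty$ for all $t\in\R$. Fix $\beta>0$ and put $\xi_n:=\beta\omega_n-h$ for $h\in\R$. The polymer measure and the pinned partition function are
$$\frac{\D\bP_N}{\D\bP}:=\frac1{Z^f_N}\exp\Big(\sum_{n=1}^N\xi_n\Delta_n\Big),\qquad Z_N:=\bE\Big[\exp\Big(\sum_{n=1}^N\xi_n\Delta_n\Big);\,N\in\tau\Big],$$
where $Z_N^f$ is the normalizing constant. The pinned polymer measure is $\bP_N^c:=\bP_N(\,\cdot\mid N\in\tau)$.

We take two facts about the model from the literature. First, $\frac1N\log Z_N$ converges almost surely to a constant $F(h)\ge0$, and there is an $h_c$ such that $F(h)=0$ if and only if $h\ge h_c$ (see \cite{Gia07}). Second, for all $\alpha,\beta>0$,
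\begin{equation}
\label{Shift}
0<h_c<h_a:=\log\E\e^{\beta\omega_1}
\end{equation}
(see \cite{BGLT08} and Section~1.4 of \cite{BHO15}).

Our first result concerns $\ZZ:=\ZZ(h):=\sum_{n\ge0}Z_n$.
\begin{thm}
\label{thm1}
Almost surely, $\ZZ$ is finite for $h\ge h_c$ and infinite for $h<h_c$. More precisely,
$$\E\Big[\Big(\sum_{n\ge0}Z_n^p\Big)^{\gamma/p}\Big]<\infty,\qquad h\ge h_c,\quad 0<\gamma<\theta<p\le1.$$
For $h=h_c$, we have $\E\ZZ^\gamma=\infty$ for every $\gamma>\theta$.
\end{thm}

We record the zeros and the negative steps of the polymer in the pair of finite sets
$$\CC_N:=\big(\tau\cap[0,N],\ \{1\le n\le N:\Delta_n=1\}\big).$$
It determines the last zero $g_N:=\max(\tau\cap[0,N])$ and the occupation time $\Gamma_N:=\sum_{n=1}^N\Delta_n$ below the interface. For $h\ge h_c$ and almost every $\omega$, Theorem~\ref{thm1} allows us to define the limiting law $Q=Q^\omega$:
\begin{enumerate}
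\item Choose $g$ with $Q(g=n)=Z_n/\ZZ$ for $n\ge0$.
\item Given $g=n$, choose a pair of sets with the law of $\CC_n$ under $\bP_n^c$.
\item Let $\Gamma$ be the cardinality of the second set.
\end{enumerate}
We write $\|\mu-\nu\|:=\sup_B|\mu(B)-\nu(B)|$ for the total variation distance.

\begin{thm}
\label{thm2}
Let $h\ge h_c$ and $d_N:=\|\bP_N(\CC_N\in\cdot\,)-Q\|$.
\begin{enumerate}[(a)]
\item We have $d_N\to0$ in $\p$-probability.
\item If $h>h_a$, then $d_N\to0$ almost surely.
\item If $h\le h_a$, then $\limsup_{N\to\infty}d_N=1$ almost surely.
\end{enumerate}
\end{thm}

In particular, $g_N$, $\Gamma_N$ and the number of zeros converge in distribution under the averaged measure $\E\bP_N$ for every $h\ge h_c$. The tail of the limiting occupation time reveals the distance to the critical point:
\begin{prop}
\label{GammaProp}
Let $h\ge h_c$. Almost surely, $\int\e^{t\Gamma}\,\D Q=\ZZ(h-t)/\ZZ(h)$ for all $t\in\R$. This is finite if and only if $t\le h-h_c$.
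\end{prop}

The remaining results hold almost surely in the whole delocalized phase. The first says that all zeros are close to one of the two ends.
\begin{thm}
\label{thm3}
Let $h\ge h_c$. For almost every $\omega$ and every $\eta\in(0,\frac12)$,
$$\lim_{m\to\infty}\limsup_{N\to\infty}\bP_N\big(\tau\cap[m,(1-\eta)N]\neq\emptyset\big)=0.$$
The same is true for $\bP_N^c$.
\end{thm}

Put $u_N:=\bP_N(g_N>N/2)$. We will see that $d_N-u_N\to0$ almost surely, so Theorem~\ref{thm2} also describes~$u_N$. For the simple random walk, let $S^{(N)}:=(S_{2Nt}/\sqrt{2N})_{t\in[0,1]}$, with linear interpolation. Let $\mathbf m$ and $\mathbf e$ be the laws of the Brownian meander and of the normalized Brownian excursion.

\begin{thm}
\label{thm4}
Consider the simple random walk and let $h\ge h_c$. For almost every $\omega$ and every bounded continuous function $f:C([0,1])\to\R$,
$$\bE^c_Nf(S^{(N)})\to\mathbf e(f)\qquad\text{and}\qquad\bE_Nf(S^{(N)})-(1-u_N)\,\mathbf m(f)-u_N\,\mathbf e(f)\to0.$$
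Consequently, the law of $S^{(N)}$ under $\bP_N$ converges weakly to $\mathbf m$ in $\p$-probability. For $h>h_a$, this convergence is almost sure. For $h\le h_a$, both $\mathbf m$ and $\mathbf e$ are almost surely limit points.
\end{thm}

The pinning model is obtained by setting $\Delta_n:=\1_{\{n\in\tau\}}$ in the definitions above. Its free energy and its critical point~$h_c$ exist as before, but $h_c=h_a$ is now possible. It is known that $h_c<h_a$ for all $\beta>0$ if $\alpha\ge\frac12$ (see \cite{BL18} and the references therein).
\begin{thm}
\label{thm5}
Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm3} and Proposition~\ref{GammaProp} hold for the pinning model whenever $h_c<h_a$.
\end{thm}
We make no claim about pinning models with $h_c=h_a$.

\section{Fractional Moments and Finiteness of $\ZZ$}
\label{Sec3}
At the critical point, there is no room to perturb~$h$. We therefore first show that $\sup_nZ_n$ is finite and then compare the sum with the supremum.

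We begin with some notation. For integers $s\le t$, let $A_{s,t}:=\exp(\xi_{s+1}+\dots+\xi_t)$. The weights of a complete excursion (for $s<t$) and of an incomplete one are
$$k(s,t):=K(t-s)\frac{1+A_{s,t}}2,\qquad\bar k(s,t):=\bar K(t-s)\frac{1+A_{s,t}}2.$$
We put $Z_{s,s}:=1$ and
$$Z_{s,t}:=\sum_{j\ge1}\ \sum_{s=t_0<\dots<t_j=t}\ \prod_{i=1}^jk(t_{i-1},t_i),\quad s<t,\qquad\qquad Z^f_{s,t}:=\sum_{n=s}^tZ_{s,n}\,\bar k(n,t).$$
These variables depend only on $\omega_{s+1},\dots,\omega_t$, and we have $Z_N=Z_{0,N}$ and $Z_N^f=Z^f_{0,N}$. Throughout, $c$ and $C$ are positive deterministic constants which may change from line to line, and $C(\omega)$ is a finite random one. Keeping only the paths with a zero at~$t$, we get
\begin{equation}
\label{Super}
Z_{s,u}\ge Z_{s,t}Z_{t,u}\qquad\text{and}\qquad Z_{s,u}\ge c\,(1+t-s)^{-1/\theta}Z_{t,u},\qquad s\le t<u.
\end{equation}

The first lemma is a version of the rare stretch argument of \cite{BG04}.
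\begin{lem}
\label{Rare}
If $h\ge h_c$, then $\E Z_n^\theta\le1$ for all $n$.
\end{lem}
\begin{proof}
Suppose that $\mu:=\E Z_n^\theta>1$. Tilt the law of each of the i.i.d.\ variables $X_j:=\log Z_{(j-1)n,jn}$ by the density $\e^{\theta X_j}/\mu$, and let $a$ be the tilted mean. Fix $\eps>0$ with $2\theta\eps<\log\mu$, and put $L:=rn$ and $x:=\e^{(a-\eps)r}$. For large $r$, the law of large numbers under the tilted measure gives
$$\pi:=\p(Z_L\ge x)\ge\p\big(|X_1+\dots+X_r-ar|\le\eps r\big)\ge\tfrac12\mu^r\e^{-\theta(a+\eps)r}.$$
Hence $x^\theta\pi/L\to\infty$ as $r\to\infty$.

Call $j\in\N$ good if $Z_{(j-1)L,jL}\ge x$. The successive distances $G_1,G_2,\dots$ between good indices, starting from~$0$, are i.i.d.\ geometric with mean $1/\pi$. By \eqref{Super},
$$Z_{L(G_1+\dots+G_j)}\ge\prod_{i=1}^jc\,x\,(G_iL)^{-1/\theta}.$$
The law of large numbers and Jensen's inequality yield $F(h)\ge\frac\pi L\log\big(c\,x\,(\pi/L)^{1/\theta}\big)$. This is positive for large~$r$, which contradicts $h\ge h_c$.
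\end{proof}

\begin{lem}
\label{Max}
Let $\gamma>0$ be such that $\E Z_n^\gamma\le1$ for all $n$. Then $\p(\sup_nZ_n>x)\le x^{-\gamma}$ for all $x\ge1$.
\end{lem}
\begin{proof}
Let $T:=\inf\{n\ge1:Z_n>x\}$ and $L\in\N$. On $\{T<\infty\}$, the environment after time $T$ is an independent copy of the original one. Restarting repeatedly and using \eqref{Super}, we obtain
$$\p(T\le L)^r\le\p\Big(\max_{1\le n\le rL}Z_n>x^r\Big)\le rL\,x^{-\gamma r},\qquad r\in\N.$$
Take $r$-th roots, let $r\to\infty$ and then let $L\to\infty$.
\end{proof}

The next lemma says that a process which tends to grow in expectation cannot spread its mass without becoming large. The passage from stopped expectations to fractional moments is as in Lenglart's inequality \cite{Len77}.
\begin{lem}
\label{SumMax}
For $n\in\N$, let $W_n\in[0,\infty)$ be a function of $(\omega_j)_{j\le n}$. Suppose that there are $r\in\N$ and a function $\varphi\ge0$ such that the variables $\zeta_n:=\varphi(\omega_{n+1},\dots,\omega_{n+r})$ satisfy $\E\zeta_1>1$ and
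$$W_{n+r}\ge W_n\zeta_n,\qquad n\in\N.$$
Put $W^*:=\sup_nW_n$ and $\Sigma:=\sum_nW_n$. Then $\Sigma<\infty$ almost surely on $\{W^*<\infty\}$, and $\E\Sigma^q\le C\,\E(W^*)^q$ for $q\in(0,1)$.
\end{lem}
\begin{proof}
We may treat the residue classes modulo $r$ separately and thus assume $r=1$. Choose $M\ge1$ with $\mu:=\E(\zeta_1\wedge M)>1$. Fix $w>0$ and $J\in\N$, and let $T:=\inf\{n:W_n>w\}$. For $n<T$, we have $W_n(\zeta_n\wedge M)\le W_{n+1}\wedge Mw$. Since $\zeta_n$ is independent of $W_n\1_{\{n<T\}}$, it follows that
$$\mu\,\E\sum_{n<T\wedge J}W_n\le\E\sum_{n<T\wedge J}(W_{n+1}\wedge Mw)\le\E\sum_{n<T\wedge J}W_n+\E(W^*\wedge Mw).$$
All these terms are finite. Rearranging and letting $J\to\infty$, we get
$$\E\sum_{n<T}W_n\le\frac M{\mu-1}\,\E(W^*\wedge w).$$
As $T=\infty$ on $\{W^*\le w\}$, this proves the first claim. Moreover, $\Sigma\wedge w\le\sum_{n<T}W_n+w\1_{\{W^*>w\}}$, so that $\E(\Sigma\wedge w)\le C\,\E(W^*\wedge w)$ with $C$ independent of~$w$. Now integrate against $w^{q-2}\,\D w$ and use $\int_0^\infty(x\wedge w)w^{q-2}\,\D w=\frac{x^q}{q(1-q)}$.
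\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}.]
For $h<h_c$, the sequence $Z_n$ grows exponentially. Since $Z_n$ is decreasing in~$h$, it remains to consider $h=h_c$.

\smallskip\noindent
\textit{Step 1:} We prove the moment bound with $\theta$ replaced by
$$\gamma_*:=\sup\{\gamma>0:\E Z_n^\gamma\le1\text{ for all }n\}.$$
By Jensen's inequality, every $\gamma\in(0,\gamma_*)$ belongs to this set. Lemma~\ref{Rare} gives $\gamma_*\ge\theta$. By \eqref{Shift}, we have $\E Z_n\ge\frac12K(n)\e^{(h_a-h_c)n}>1$ for large~$n$, so that $\gamma_*<1$.

Let $0<\gamma<\gamma_*<p$. Lemma~\ref{Max}, applied with an exponent in $(\gamma,\gamma_*)$, shows that $\E\sup_nZ_n^\gamma<\infty$. There is an $r$ with $\E Z_r^p>1$. Hence Lemma~\ref{SumMax} applies with $W_n=Z_n^p$ and $\zeta_n=Z_{n,n+r}^p$, and it gives
\begin{equation}
\label{pNorm}
\E\Big[\Big(\sum_nZ_n^p\Big)^{\gamma/p}\Big]<\infty.
\end{equation}

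\noindent
\textit{Step 2:} We show that $\gamma_*=\theta$. Suppose that $\gamma_*>\theta$ and fix $\kappa\in(0,1)$ with $\kappa<\gamma_*/\theta-1$. Choose $\gamma<\gamma_*<p$ so close to $\gamma_*$ that
$$1-\gamma/p<\kappa<\gamma/\theta-1.$$
By H\"older's inequality and \eqref{pNorm}, we have $\sum_{n<M}\E Z_n^\gamma\le CM^{1-\gamma/p}$ for all $M\in\N$.

For $\gamma'\in(\gamma,\gamma_*)$, the bound $1\ge\E Z_n^{\gamma'}\ge(K(n)/2)^{\gamma'}(\E\e^{\gamma'\xi_1})^n$ forces $\E\e^{\gamma'\xi_1}\le1$. Therefore $\E\e^{\gamma\xi_1}<1$, and
\begin{equation}
\label{kMom}
\E k(s,t)^\gamma\le CK(t-s)^\gamma
\end{equation}
holds uniformly for $h$ in a neighborhood of~$h_c$. Following \cite{DGLT09}, we consider
$$\rho_L:=\sum_{0\le s<L\le t}\E Z_s^\gamma\;\E k(s,t)^\gamma\le C\sum_{s=0}^{L-1}(L-s)^{-\kappa}\,\E Z_s^\gamma.$$
The average of $\rho_1,\dots,\rho_M$ is at most $CM^{-\kappa}M^{1-\gamma/p}$, which tends to~$0$. Hence $\rho_L<1$ for some~$L$. By \eqref{kMom} and dominated convergence, $\rho_L<1$ remains true for some $h<h_c$.

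For this $h$ and $n\ge L$, we decompose
$$Z_n=\sum_{0\le s<L\le t\le n}Z_s\,k(s,t)\,Z_{t,n}.$$
The three factors are independent and $\gamma<1$. Thus $\E Z_n^\gamma\le\rho_L\max_{j<n}\E Z_j^\gamma$, and the sequence $\E Z_n^\gamma$ is bounded. This implies $F(h)=0$, which contradicts $h<h_c$.

\smallskip\noindent
\textit{Step 3:} Steps 1 and 2 prove the moment bound, and the case $p=1$ gives $\ZZ<\infty$. If $\gamma>\theta=\gamma_*$, then $\E Z_r^\gamma>1$ for some~$r$. By \eqref{Super}, we have $\E\ZZ^\gamma\ge\E Z_{jr}^\gamma\ge(\E Z_r^\gamma)^j$ for all~$j$, so $\E\ZZ^\gamma=\infty$.
\end{proof}

\section{Absence of Zeros in the Bulk}
\label{Sec4}
From now on, let $h\ge h_c$. A path with a zero in the bulk need not contain any long excursion, so the tail of $K$ cannot be used directly. Instead, we cut the polymer at a time~$b$, factorize the weight of the excursion across~$b$, and choose $b$ such that both factors are small.

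We first dispose of long negative excursions. Put $\ell:=\lceil(\log N)^2\rceil$. Since $\E\xi_1=-h<0$, Chernoff's bound and the Borel--Cantelli lemma show that, almost surely for all large~$N$,
\begin{equation}
\label{Long}
A_{s,t}\le\e^{-h(t-s)/2},\qquad 0\le s\le t\le N,\quad t-s\ge\ell.
\end{equation}
For shorter intervals, we use $Z_{s,t}\ge k(s,t)$ and $Z_{s,s}=A_{s,s}$ to get
\begin{equation}
\label{Short}
A_{s,t}\le C\ell^{1+\alpha}Z_{s,t},\qquad 0\le t-s<\ell.
\end{equation}

Let $\sigma:=\alpha+\frac12$. As $\sigma\theta<1$, we can fix $p\in(\theta,1)$ with $\sigma p<1$. We define
$$\eps_m:=\Big(\sum_{n\ge m}Z_n^p\Big)^{1/p}\qquad\text{and}\qquad B_N:=\sum_{t=1}^NZ_{t,N}.$$
By Theorem~\ref{thm1}, almost surely $\eps_0<\infty$ and $\eps_m\to0$. A decomposition according to the first excursion gives
\begin{equation}
\label{Lower}
Z_N=\sum_{t=1}^Nk(0,t)Z_{t,N}\ge cK(N)B_N.
\end{equation}

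\begin{prop}
\label{Cut}
For each $\eta\in(0,1)$, there is a constant $C_\eta$ such that, almost surely for all large $N$ and all $m\ge0$,
$$Z_N\,\bP_N^c\big(\tau\cap[m,(1-\eta)N]\ne\emptyset\big)\le C_\eta\,\eps_m\,K(N)B_N.$$
\end{prop}
\begin{proof}
We may assume $m\le(1-\eta)N$. Let $I$ be the set of integers in $[(1-\eta)N,N)$, and let $b\in I$. On the event in question, the last zero $s\le b$ satisfies $s\ge m$. So the left-hand side is at most
$$\sum_{m\le s\le b<t\le N}Z_s\,k(s,t)\,Z_{t,N}.$$
For $s\le b<t$, we have $t-s\ge1+b-s$ and $t-s\ge\frac12(1+t-b)$. Since $\sigma+\frac12=1+\alpha$ and $A_{s,t}=A_{s,b}A_{b,t}$, this implies
$$k(s,t)\le C\big((1+b-s)^{-\sigma}+A_{s,b}\big)\big((1+t-b)^{-1/2}+A_{b,t}\big).$$
Hence the left-hand side is at most $CX_bY_b$, where
$$X_b:=\sum_{s=m}^bZ_s\big((1+b-s)^{-\sigma}+A_{s,b}\big),\qquad Y_b:=\sum_{t=b+1}^N\big((1+t-b)^{-1/2}+A_{b,t}\big)Z_{t,N}.$$

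By \eqref{Long}, the terms $A_{s,b}$ and $A_{b,t}$ belonging to intervals of length at least $\ell$ can be absorbed into the polynomial terms. For the remaining ones, of which there are at most $\ell$ in each sum, we use \eqref{Short} together with $Z_sZ_{s,b}\le Z_b$ and $Z_{b,t}Z_{t,N}\le Z_{b,N}$. As $p<1$, we obtain
\begin{align*}
X_b^p&\le C\sum_{s=m}^b(1+b-s)^{-\sigma p}Z_s^p+C\ell^{(2+\alpha)p}Z_b^p,\\
Y_b&\le C\sum_{t=b+1}^N(1+t-b)^{-1/2}Z_{t,N}+C\ell^{2+\alpha}Z_{b,N}.
\end{align*}
We sum over $b\in I$. Because $\sigma p<1$ and $\ell$ grows more slowly than any power of~$N$,
$$\sum_{b\in I}X_b^p\le CN^{1-\sigma p}\eps_m^p\qquad\text{and}\qquad\sum_{b\in I}Y_b\le CN^{1/2}B_N.$$
In each sum, at most a third of the terms exceed three times the average. Since $|I|\ge\eta N/2$ for large~$N$, there is thus a single $b\in I$ with
$$X_b\le C_\eta N^{-\sigma}\eps_m\qquad\text{and}\qquad Y_b\le C_\eta N^{-1/2}B_N.$$
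Multiplying the two bounds proves the claim.
\end{proof}

For $m=0$, the event in Proposition~\ref{Cut} is certain. Thus, almost surely for all large~$N$,
\begin{equation}
\label{Upper}
Z_N\le C(\omega)K(N)B_N.
\end{equation}
To pass to the free endpoint, we condition on the last zero. We have
\begin{equation}
\label{LastZero}
\bP_N(g_N=n)=\frac{Z_n\,\bar k(n,N)}{Z_N^f},\qquad Z_N^f\ge\tfrac12\bar K(N).
\end{equation}
Given $g_N=n$, the configuration on $[0,n]$ has the law $\bP_n^c$ and is independent of the sign of the incomplete excursion.

\begin{proof}[Proof of Theorem~\ref{thm3}.]
By monotonicity, it suffices to treat countably many~$\eta$. Proposition~\ref{Cut} and \eqref{Lower} bound the probability under $\bP_N^c$ by $C_\eta\eps_m$ for large~$N$. This proves the claim for $\bP_N^c$.

Now consider $\bP_N$. By \eqref{LastZero} and \eqref{Long}, for large~$N$,
$$\bP_N\big(m\le g_N\le(1-\tfrac\eta2)N\big)\le C_\eta\sum_{n\ge m}Z_n.$$
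If $g_N=n>(1-\frac\eta2)N$, then $(1-\eta)N\le(1-\frac\eta2)n$. By the pinned case, the conditional probability of a zero in $[m,(1-\eta)N]$ is then at most $C_{\eta/2}\,\eps_m$. Both bounds vanish as $m\to\infty$.
\end{proof}

\section{Convergence of the Law of the Last Zero}
\label{Sec5}
We first run the Scheff\'e argument of \cite{AS22} on the event $\{g_N\le N/2\}$. The mass $u_N$ which escapes this argument is governed by
\begin{equation}
\label{Vdef}
V_N:=\sum_{t=1}^NZ^f_{t,N}=\sum_{n=1}^NB_n\,\bar k(n,N).
\end{equation}

\begin{prop}
\label{Scheffe}
Almost surely, $d_N-u_N\to0$, and for all large $N$,
$$u_N\le C(\omega)\frac{V_N}N\qquad\text{and}\qquad1-u_N\le C(\omega)\frac N{V_N}.$$
\end{prop}
\begin{proof}
By \eqref{Long}, the ratios $\bar k(n,N)/\bar K(N)$ with $n\le N/2$ are uniformly bounded for large~$N$. For fixed~$n$, they converge to~$\frac12$. As $\ZZ<\infty$, dominated convergence gives
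\begin{equation}
\label{Norm}
\frac{(1-u_N)Z_N^f}{\bar K(N)}=\sum_{n\le N/2}Z_n\frac{\bar k(n,N)}{\bar K(N)}\to\frac\ZZ2.
\end{equation}
Hence, for each fixed $n$,
$$\bP_N\big(g_N=n,\ \Delta_N=0\,\big|\,g_N\le N/2\big)=\frac{Z_n\bar K(N-n)}{2(1-u_N)Z_N^f}\to\frac{Z_n}\ZZ=Q(g=n).$$
The limits sum to~$1$, so by Scheff\'e's lemma the convergence holds in $\ell^1$. Given $g_N=n$ and $\Delta_N=0$, the pair $\CC_N$ has the law $Q(\,\cdot\mid g=n)$. It follows that $\bP_N(\CC_N\in\cdot\mid g_N\le N/2)$ converges to $Q$ in total variation, and so $d_N\le u_N+o(1)$. Conversely, $d_N\ge u_N-Q(g>N/2)=u_N-o(1)$.

Note that $NK(N)/\bar K(N)\to\alpha$. By \eqref{LastZero}, \eqref{Upper} and \eqref{Vdef},
$$u_N\le\frac2{\bar K(N)}\sum_{N/2<n\le N}Z_n\,\bar k(n,N)\le C(\omega)\frac{V_N}N.$$
Finally, $Z_N^f\ge\sum_{t=1}^Nk(0,t)Z^f_{t,N}\ge cK(N)V_N$. Together with \eqref{Norm}, this gives the last bound.
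\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}.]
By Proposition~\ref{Scheffe}, it suffices to prove the following three statements: $V_N/N\to0$ in probability; $V_N/N\to0$ almost surely if $h>h_a$; and $\limsup_NV_N/N=\infty$ almost surely if $h\le h_a$.

\smallskip\noindent
\textit{Part (a):} Reversing the order of $\omega_1,\dots,\omega_N$, we see that $V_N$ has the same law as
$$\sum_{0\le s\le t<N}\bar k(0,s)Z_{s,t}\le\ZZ+C\sum_{s=1}^Ns\,a_s,\qquad\text{where }a_s:=k(0,s)\sum_{t\ge s}Z_{s,t}.$$
Here we used $\bar k(0,s)\le Cs\,k(0,s)$ for $s\ge1$. A decomposition according to the first excursion gives $\sum_{s\ge1}a_s=\ZZ-1<\infty$. By Kronecker's lemma, the right-hand side is almost surely $o(N)$. Hence $V_N/N\to0$ in probability.

\smallskip\noindent
\textit{Part (b):} For $h>h_a$, we have $\E\e^{\xi_1}<1$. Therefore $\sum_n\E k(0,n)<1$, and the stationary ergodic sequence $\tilde B_n:=\sum_{t=-\infty}^nZ_{t,n}\ge B_n$ is integrable. For every $m\in\N$, \eqref{Vdef} yields
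$$V_N\le\bar K(m)\sum_{n=1}^N\tilde B_n+\sum_{n=N-m+1}^N\tilde B_n+\sum_{n=-\infty}^N\tilde B_nA_{n,N}.$$
The last two sums are stationary in~$N$ and integrable, since $\tilde B_n$ and $A_{n,N}$ are independent. They are thus $o(N)$ almost surely. The ergodic theorem gives $\limsup_NV_N/N\le\bar K(m)\,\E\tilde B_0$, and we let $m\to\infty$.

\smallskip\noindent
\textit{Part (c):} As $V_N$ is decreasing in~$h$, we may assume $h=h_a$, that is, $\E\e^{\xi_1}=1$. The paths whose next step is negative contribute
$$D_n:=\frac12\sum_{j=1}^nB_j\,\bar K(n-j)A_{j,n}\le V_n$$
to $V_n$. Passing from $n$ to $n+1$ multiplies their weight by $\e^{\xi_{n+1}}$ and adds the term $Z^f_{n+1,n+1}=1$. Hence
\begin{equation}
\label{Mart}
V_{n+1}=V_n+1+D_n\big(\e^{\xi_{n+1}}-1\big).
\end{equation}
Put $W_n:=(D_n/n)^2$. On the event $\{\sum_nW_n<\infty\}$, the martingale $\sum_n\frac{D_n}n(\e^{\xi_{n+1}}-1)$ has summable conditional variances and thus converges almost surely. There, Kronecker's lemma and \eqref{Mart} give $V_N/N\to1$. In view of part~(a), we conclude that $\sum_nW_n=\infty$ almost surely.

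On the other hand, $\bar K(t+r)\ge c\,r^{-\alpha}\bar K(t)$ for all $t\ge0$ and $r\ge1$. This implies $D_{n+r}\ge c\,r^{-\alpha}D_nA_{n,n+r}$, and so
$$W_{n+r}\ge W_n\zeta_n\qquad\text{with }\zeta_n:=c\,r^{-2\alpha-2}A_{n,n+r}^2.$$
Since $\E\e^{2\xi_1}>1$, we have $\E\zeta_1>1$ for large~$r$. Lemma~\ref{SumMax} now forces $\sup_nW_n=\infty$ almost surely. As $V_n\ge D_n$, we get $\limsup_nV_n/n=\infty$.
\end{proof}

\section{Proof of the Scaling Limit}
\label{Sec6}
The polymer measures change only the law of the zeros and of the signs, so we can insert the classical limits for the pieces in between. We use three facts about the simple random walk.
\begin{enumerate}[(i)]
\item Conditioned to stay positive for $2n$ steps and rescaled diffusively, it converges weakly to $\mathbf m$ (see \cite{Bol76}).
\item Conditioned to make a positive excursion of length $2n$ and rescaled diffusively, it converges weakly to $\mathbf e$ (see \cite{Kai76}).
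\item The height of such an excursion has fourth moment at most $Cn^2$ (see \cite{KM09}, where exponential moments are bounded).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm4}.]
Fix $\omega$ such that \eqref{Long} and the conclusion of Theorem~\ref{thm3} hold. Then there is a sequence $\eta_N\to0$ such that, with $\bP_N$-probability tending to~$1$, a single excursion covers $[\eta_NN,(1-\eta_N)N]$. Given the zeros, an excursion whose part in $[0,N]$ is $(s,t]$ is negative with probability $A_{s,t}/(1+A_{s,t})$. By \eqref{Long}, the long excursion is therefore positive with probability tending to~$1$.

Condition on a value of $\CC_N$ with these properties. The pieces of $S$ between the zeros are then independent and have the same conditional laws as under~$\bP$. The short complete excursions have lengths $n_1,n_2,\dots$ with $\sum_jn_j\le2\eta_NN$. By (iii), the probability that one of them exceeds $\delta\sqrt N$ in absolute value is at most
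$$C\sum_j\frac{n_j^2}{\delta^4N^2}\le C\frac{\eta_N^2}{\delta^4},\qquad\delta>0.$$
A short incomplete excursion at the end is negligible by the tightness contained in~(i).

The long excursion occupies a fraction $1-o(1)$ of the time. If $g_N\le N/2$, it is incomplete and (i) applies. Otherwise, it is complete and (ii) applies. So the conditional expectation of $f(S^{(N)})$ is $\mathbf m(f)+o(1)$ in the first case and $\mathbf e(f)+o(1)$ in the second, uniformly in the conditioning. Averaging proves the claim for $\bP_N$. Under $\bP_N^c$, the same argument applies and only the second case occurs.

The remaining assertions follow from Theorem~\ref{thm2} and $d_N-u_N\to0$. Note that $u_N\to0$ in probability implies $\liminf_Nu_N=0$ almost surely.
\end{proof}

\section{Proofs of the Remaining Results}
\label{Sec7}
\begin{proof}[Proof of Proposition~\ref{GammaProp}.]
Weighting a path by $\e^{t\Gamma_n}$ amounts to replacing $h$ by $h-t$. Hence $Z_n\,\bE_n^c\e^{t\Gamma_n}$ is the pinned partition function with parameter $h-t$. Summing over $n$ gives the formula. The criterion for finiteness follows from Theorem~\ref{thm1}, simultaneously for all $t$ by monotonicity.
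\end{proof}

The pinning model is slightly simpler, because there are no negative excursions. We list the places where the proofs change.

\begin{proof}[Proof of Theorem~\ref{thm5}.]
The excursion weights are now $k(s,t)=K(t-s)\e^{\xi_t}$ and $\bar k(s,t)=\bar K(t-s)$. The proof of Proposition~\ref{GammaProp} is unchanged.

\smallskip\noindent
\textit{Step 1: Theorem~\ref{thm1}.} To get the second inequality in \eqref{Super} for $s<t$, take a path from $t$ to $u$ and let its first excursion start at~$s$ instead. The claim then follows from $K(n+n')\ge cK(n)K(n')$. At $h=h_c<h_a$, the mean $\E Z_n$ is the partition function of a homogeneous pinning model with the positive reward $h_a-h_c$. It grows exponentially (see \cite{Gia07}), so again $\gamma_*<1$. The bound \eqref{kMom} is immediate, and the rest of Section~\ref{Sec3} is unchanged.

\smallskip\noindent
\textit{Step 2: Theorem~\ref{thm3} and Theorem~\ref{thm2}\,(a),\,(b).} Delete all terms containing~$A$. In the definitions of $B_N$, $\tilde B_n$, $Y_b$ and $V_N$, multiply the summand with starting point~$t$ by $\e^{\xi_t}$. Then \eqref{Lower}, Proposition~\ref{Cut}, the proof of Theorem~\ref{thm3} and the second expression in \eqref{Vdef} remain valid. So does Proposition~\ref{Scheffe}, with $\ZZ$ in place of $\ZZ/2$ in \eqref{Norm} and without the factor~$2$ in the display that follows it.

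After time reversal, $V_N$ has the law of
$$\sum_{1\le s\le t\le N}\bar K(s-1)\,\e^{\xi_s}Z_{s,t}\le C\sum_{s=1}^Ns\,a_s,$$
and part~(a) follows as before. The proof of part~(b) needs no further change.

\smallskip\noindent
\textit{Step 3: Theorem~\ref{thm2}\,(c).} Let $h=h_a$ and
$$D_n:=1+\sum_{j=1}^nB_jK(n+1-j)\le1+V_n.$$
Then $B_{n+1}=D_n\e^{\xi_{n+1}}$ and \eqref{Mart} holds. Moreover,
$$D_{n+r}\ge K(1)B_{n+r}\ge K(1)\,D_n\,\e^{\xi_{n+1}}Z_{n+1,n+r}.$$
The previous argument therefore applies if $r^{-2}\,\E Z_r^2$ is unbounded. By \eqref{Super}, it suffices to find one $n$ with $\E Z_n^2>1$.

Suppose that there is none. Let $Z_n^{(j)}$ be the contribution of $\{\tau_j=n\}$ to $Z_n$, so that $\E Z_n^{(j)}=\bP(\tau_j=n)$ and $\E(Z_n^{(j)})^2\le1$. Lemma~\ref{Rare}, applied at $h_c$, gives $\E(Z_n^{(j)})^\theta\le\e^{-\theta(h_a-h_c)j}$. By H\"older's inequality, $\bP(\tau_j=n)\le\e^{-cj}$ for all $n$ and~$j$. This is impossible, since $\bP(\tau_j\le j^{1+2/\alpha})\ge1-j\,\bP(\tau_1>j^{2/\alpha})\to1$ as $j\to\infty$.
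\end{proof}

\end{document}
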